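\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\osc}{osc}

\title{\bf Dimension-free boundary estimates and the area integral of harmonic and Dunkl harmonic functions above Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By theorems of Verchota and of Dahlberg and Kenig, the regularity and Neumann problems for the Laplacian above a Lipschitz graph in $\RR^{d+1}$ are solvable in $L^p$ for $1<p\le2$. We prove that the vertical maximal function of the gradient is bounded by the data with a constant depending only on $p$ and the Lipschitz constant, and not on $d$. We solve the same problems for the Dunkl Laplacian of any root system above an invariant Lipschitz graph; for $p=2$ the constant depends on the Lipschitz constant alone. The proof goes through a Fatou theorem and an area theorem for general symmetric diffusions with a nonnegative matrix potential. These need no doubling, Poincar\'e or Harnack inequality, and they give the local theorems of Calder\'on and Stein, with vertical limits, for non-doubling weights and on Wiener space.

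\vskip .1in
\noindent{\bf 2020 MS Classification:} 31B25, 35J25 (Primary), 42B25, 33C52, 31C25 (Secondary)
\end{abstract}

\section{Introduction and main results}

{\bf 1.1.}\quad For a harmonic function in a half-space, Calder\'on \cite{Ca} and Stein \cite{St1} related boundedness in cones, existence of boundary limits and finiteness of the area integral. Their proofs work in a union of cones, that is, above a Lipschitz graph. The quantitative theory of such domains came later. Dahlberg solved the Dirichlet problem in $L^2$ and proved the area theorem \cite{Da1,Da2}. Jerison and Kenig \cite{JK} solved the Neumann and regularity problems in $L^2$. Using \cite{CMM}, Verchota \cite{Ve} and Dahlberg and Kenig \cite{DK} reached $1<p\le2$, the largest range in $(1,\infty)$ valid for all Lipschitz graphs (see \cite{Ke}). Parts of the theory extend to equations degenerating like an $A_2$ weight \cite{ARR,HLM}. All this work relies on doubling, and its maximal estimates depend on the dimension. In the flat half-space, on the other hand, the corresponding bounds are dimension-free by Stein's theorems \cite{St2,St3}.

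Jiu and Li \cite{JL} studied the theorems of Calder\'on and Stein for the Dunkl Laplacian in a half-space, and proposed invariant Lipschitz domains as a next step. For later work in the half-space see \cite{CHHLW}; for bounds on the Dunkl--Riesz transforms see \cite{AS,He,DW,Mu}. Here we develop the theory above Lipschitz graphs by a method that uses neither balls nor cubes. As far as we know, the dimension-free conclusions are new already for the ordinary Laplacian.

\vskip .15in
{\bf 1.2.}\quad Let $\cR$ be a root system in $\RR^d$ with $|\alpha|^2=2$, $G$ its reflection group and $\kappa\ge0$ a multiplicity function. Put $|\kappa|=\sum_{\cR_+}\kappa(\alpha)$ and
\[
d\omega=\prod_{\alpha\in\cR_+}|\la\alpha,x\ra|^{2\kappa(\alpha)}dx,\qquad
D=\nabla+\sum_{\alpha\in\cR_+}\kappa(\alpha)\,\alpha\,\frac{1-\sigma_\alpha}{\la\alpha,x\ra},\qquad \nabla_\kappa=(D,\partial_y).
\]
A $C^2$ function is $\kappa$-harmonic if it is annihilated by $\Delta_\kappa=\partial_y^2+\sum D_j^2$. We work in $\Omega=\{y>\varphi(x)\}$, where $\varphi$ is $G$-invariant and Lipschitz with $|\nabla\varphi|\le K$, and we write $u^\varphi(x,t)=u(x,\varphi(x)+t)$. When $\kappa=0$ we take $G$ trivial, so that $\varphi$ is arbitrary.

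The $L^2$ theory is best done in a wider setting. Let $(X,\mu)$ be $\sigma$-finite with $L^2(\mu)$ separable, and let $H$ be a separable real Hilbert space. We make two assumptions.

\smallskip
(H1) A closed, densely defined operator $\nabla:\cF\subset L^2(X)\to L^2(X;H)$ obeys the chain rule: if $f_i\in\cF$, and $\Phi\in C^1(\RR^n)$ is Lipschitz with $\Phi(0)=0$, then $\Phi(f)\in\cF$ and $\nabla\Phi(f)=\sum\partial_i\Phi(f)\nabla f_i$.

(H2) $V(x)$ is a measurable, symmetric, nonnegative $N\times N$ matrix. The operator $\partial f=(\nabla f,V^{1/2}f)$, with values in $L^2$, is closed on a subspace $\cD\subset\cF^N$ which is dense in $L^2(X;\RR^N)$. Moreover $hf\in\cD$ whenever $f\in\cD$, $h\in\cF\cap L^\infty$ and $|f||\nabla h|\in L^2$.

\smallskip
Fix $b\in L^\infty(X;H)$ with $|b|\le K$. For $\RR^N$-valued $v=v(x,t)$ set
\[
\DD v=(\nabla v-b\,v_t,\ V^{1/2}v,\ v_t),\qquad \beta=1+|b|^2 .
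\]
When $b=\nabla\varphi$ and $v=u^\varphi$, this is the gradient of $u$ in the new coordinates.

\begin{definition}
A function $v$ is admissible on an open interval $I$ if $v\in L^2_{loc}(I;\cD)\cap H^1_{loc}(I;L^2)$. It is a test function if it also vanishes for $t$ outside a compact subset of $I$. An admissible $v$ is harmonic if $\iint\DD v\cdot\DD\zeta\,d\mu dt=0$ for all test functions $\zeta$. Unless stated otherwise $I=(0,\infty)$, and
\[
v^*(x)=\sup_{t>0}|v(x,t)|,\qquad \cG v(x)=\Big(\int_0^\infty t\,|\DD v(x,t)|^2dt\Big)^{1/2}.
\]
\end{definition}

We always take the version of $v$ that is continuous in $t$ for almost every $x$.

{\bf Examples.} {\bf 1.} The Dunkl Laplacian in $\Omega$. Here $X$ is a Weyl chamber, $N=|G|$, $b=\nabla\varphi$, and $V$ contains the reflection terms (see Section 2.4).

{\bf 2.} The equation ${\rm div}(w(x)A(x)\nabla_{x,t}v)=0$ in $\RR^{d+1}_+$, with $A$ real, symmetric, bounded and uniformly elliptic, and only $w,1/w\in L^1_{loc}$. Completing the square in the tangential variables puts it in the above form.

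{\bf 3.} The Ornstein--Uhlenbeck operator plus $\partial_y^2$, above the graph of a function on Wiener space with bounded Malliavin gradient.

\vskip .15in
{\bf 1.3. Main results.}\quad The first theorem extends Dahlberg's two theorems.

\begin{theorem}\label{thm-1}
Assume {\rm(H1)} and {\rm(H2)}. The following hold with $C$ depending only on $K$.

{\rm(i)} For $f\in L^2$ there is a unique harmonic $v$ with $\sup_t\|v(t)\|_2<\infty$ and $v(t)\to f$ in $L^2$ as $t\to0$. The convergence also holds almost everywhere, and
\[
\|v^*\|_2+\|\cG v\|_2\le C\|f\|_2 .
\]
Every harmonic $v$ with $\sup_t\|v(t)\|_2<\infty$ arises in this way.

{\rm(ii)} If $v$ is harmonic and $v(t)\to0$ weakly as $t\to\infty$, then $\|v^*\|_2\le C\|\cG v\|_2$.
\end{theorem}

\begin{corollary}\label{cor-1}
Let $u$ be $\kappa$-harmonic in $\Omega$ with $\sup_t\|u^\varphi(t)\|_{L^2(\omega)}<\infty$. Then $u^\varphi(t)$ converges almost everywhere and in $L^2(\omega)$ to some $f$, and
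\[
\int|f|^2d\omega\ \asymp\ \int\sup_{t>0}|u^\varphi|^2d\omega\ \asymp\ \iint_\Omega(y-\varphi(x))\,\Delta_\kappa(u^2)\,d\omega dy ,
\]
with constants depending only on $K$.
\end{corollary}

Next comes the local theorem. Let $\psi\in\cF$ satisfy $0\le\psi\le1$ and $|\nabla\psi|\in L^\infty$. For $h>0$ put
\[
E=\{\psi=1\},\qquad \varrho=h(1-\psi),\qquad \Omega_a=\{(x,t):\ a\varrho(x)<t<h/a\}\quad(a=1,2).
\]
We call $v$ harmonic over $\{\psi>0\}$ if, for each $\epsilon>0$, it agrees on $\{\psi>\epsilon\}\times(0,\infty)$ with an admissible function, and $\iint\DD v\cdot\DD\zeta=0$ for the test functions vanishing on $\{\psi\le\epsilon\}$.

\begin{theorem}\label{thm-2}
Assume {\rm(H1)} and {\rm(H2)}, and let $v$ be harmonic over $\{\psi>0\}$.

{\rm(i)} If $v$ is bounded in $\Omega_1$, then $\iint_{\Omega_2}t|\DD v|^2<\infty$, and $v(x,t)$ has a finite limit as $t\to0$ for almost every $x\in E$.

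{\rm(ii)} If $\iint_{\Omega_1}t|\DD v|^2<\infty$, then $v(x,t)$ has a finite limit as $t\to0$ for almost every $x\in E$.
\end{theorem}

Our principal result concerns the gradient. For $u$ in $\Omega$ write
\[
N_u(x)=\sup_{y>\varphi(x)}|\nabla_\kappa u(x,y)|,\qquad g_u(t)=(\nabla\varphi\cdot\nabla_xu-\partial_yu)^\varphi(\cdot,t).
\]
Thus $g_u(t)$ is $(1+|\nabla\varphi|^2)^{1/2}$ times the outer normal derivative of $u$ on the graph of $\varphi+t$.

\begin{theorem}\label{thm-3}
Let $1<p\le2$, and take all norms and limits in $L^p(\omega)$.

{\rm(i) (Neumann problem)} For each $g\in L^p$ there is a $\kappa$-harmonic $u$ in $\Omega$, unique up to a constant, with $N_u\in L^p$ and $g_u(t)\to g$ as $t\to0$. It satisfies $\|N_u\|_p\le C\|g\|_p$.

{\rm(ii) (Regularity problem)} For each $\Xi$ in the closure of $\{DF:F\in C_c^\infty(\RR^d)\}$ there is a $\kappa$-harmonic $u$ in $\Omega$, unique up to a constant, with $N_u\in L^p$ and $D(u^\varphi(t))\to\Xi$ as $t\to0$. It satisfies $\|N_u\|_p\le C\|\Xi\|_p$.

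If $\kappa=0$, then $C$ depends only on $p$ and $K$. If $p=2$, then $C$ depends only on $K$, for all $d$, $\cR$ and $\kappa$.
\end{theorem}

{\bf 1.4. Remarks.}\quad (a) When $\kappa\ne0$ and $p<2$, the constant we obtain also depends on $d$, $\cR$ and $\kappa$. We do not treat bounded domains or the exponents $2<p<2+\epsilon$.

(b) In Example 2 take $\psi=(1-{\rm dist}(\cdot,E)/(ah))_+$ with $E$ compact. Then $\Omega_1$ is the union of the cones of aperture $a$ and height $h$ over $E$. Exhausting by compact sets, we see that a solution bounded in some truncated cone at each point of a set has a vertical limit almost everywhere on that set. No doubling of $w$ is needed.

(c) The idea of the proof is as follows. After a Fourier transform in $t$ the equation becomes a magnetic resolvent equation, whose solution is dominated by a maximal function. At each scale we correct $b$ by a gradient, chosen by least squares with this maximal function as weight. The weights are monotone in the scale, so the errors telescope. This replaces Carleson measures and stopping times.

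(d) Several ingredients are borrowed. The use of Rellich's identity comes from \cite{JK}, and Lemma \ref{dom} is the diamagnetic inequality \cite{Si}. Lemma \ref{corr} is a weighted variational relative of Dorronsoro's estimate \cite{Do}; correctors adapted to an operator appear in \cite{AHLMT,HKMP}. The obstacle decomposition in Proposition \ref{extra} was introduced for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}, and carried to the Dunkl setting in \cite{Mu}. We iterate it to compare two nonlocal generators. The lifting to a chamber is also used in \cite{CHHLW}.

\smallskip
Section 2 collects basic facts, and Section 3 proves the propositions on which everything rests. The three theorems are proved in Sections 4, 5 and 6. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(X)$, complexified when necessary. In Sections 2--4 the constants in $\lesssim$ and $\asymp$ depend only on $K$, unless indicated otherwise.

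\section{Some facts on resolvents and harmonic functions}

\subsection{Resolvents}

We use the standard consequences of (H1), see \cite{BH}: Lipschitz functions vanishing at $0$ operate on $\cF$, the product rule holds, $\nabla f=0$ almost everywhere on each level set of $f$, and $\nabla^*\nabla$ generates a symmetric sub-Markov semigroup. Put
\[
R^0_\tau=(1+\tau^2\nabla^*\nabla)^{-1},\qquad L=\partial^*\partial,\qquad R_\tau=(1+\tau^2L)^{-1}.
\]
The operators $R^0_\tau$ are positive. For $\gamma\ge0$, the resolvent identity and the maximal ergodic theorem give
\begin{equation}\label{max}
R^0_s\gamma\le(\tau/s)^2R^0_\tau\gamma\quad(0<s\le\tau),\qquad \|\sup_\tau R^0_\tau\gamma\|\lesssim\|\gamma\|.
\end{equation}
For real $\lambda\ne0$ and $\tau=1/\lambda$ define
\[
B_\lambda=\tau\partial-ib,\qquad T_\lambda=(1+B_\lambda^*B_\lambda)^{-1},
\]
where $b$ acts in the gradient component. Both $T_\lambda$ and $T_\lambda B_\lambda^*$ are contractions, so $\|\tau T_\lambda\partial^*\|\le1+K$. We write $\tau_j=2^j$ and $I_j=\{\lambda:1\le\tau_j|\lambda|\le4\}$.

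\begin{lemma}\label{dom}
Let $P\ge1$ be measurable and $g\in L^2$. Suppose that $z\in\cD$, $P^{1/2}z\in L^2$, and $\la Pz,\zeta\ra+\la B_\lambda z,B_\lambda\zeta\ra=\la g,\zeta\ra$ for all $\zeta$ of the same kind. Then $|z|\le R^0_\tau|g|$.
\end{lemma}

\begin{proof}
Let $z_\delta=(|z|^2+\delta^2)^{1/2}$. Then $\tau z_\delta\nabla z_\delta={\rm Re}\,\bar z\cdot(\tau\nabla-ib)z$, so $|\tau\nabla z_\delta|\le|B_\lambda z|$. Test with $\zeta=hz/z_\delta$, where $0\le h\in\cF\cap L^\infty$. Taking real parts and letting $\delta\to0$ gives $\la|z|,h\ra+\tau^2\la\nabla|z|,\nabla h\ra\le\la|g|,h\ra$. Now take $h=R^0_\tau\eta$ with $0\le\eta\in L^2\cap L^\infty$.
\end{proof}

\subsection{Harmonic functions}

Caccioppoli's inequality with cut-offs in $t$, applied to difference quotients, shows that a harmonic $v$ is a smooth $\cD$-valued function of $t$ and that $v_t$ is harmonic. If $v$ is harmonic on the dilate $cI$ of an interval $I$, with $c>1$, then
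\begin{equation}\label{int}
\sup_{t\in I}\big(\|\partial_t^kv\|+|I|\,\|\DD\partial_t^kv\|\big)\lesssim_{k,c}|I|^{-k-1/2}\Big(\int_{cI}\|v\|^2dt\Big)^{1/2}.
\end{equation}
With the conormal derivative $g[v]=b\cdot\nabla v-\beta v_t$, the equation reads
\begin{equation}\label{eq}
\la\partial v-bv_t,\partial\zeta\ra+\la g[v]_t,\zeta\ra=0,\qquad\zeta\in\cD.
\end{equation}

Let $\cE$ consist of the admissible $w$ with $\cE(w):=\int_0^\infty\|\DD w\|^2dt<\infty$. They have a trace $w(0)\in L^2$, and $\|w(t)-w(0)\|\le(t\,\cE(w))^{1/2}$. The subspace $\cE_0$ of those with zero trace is a Hilbert space, in which test functions are dense by Hardy's inequality. Hence for $f\in\cD$ there is exactly one harmonic $v\in\cE$ with $v(0)=f$, namely the minimizer of the energy. We denote it by $v(t)=P_tf$.

\begin{lemma}\label{rel}
If $W$ is harmonic and $\int_1^\infty\|\DD W\|^2dt<\infty$, then for every $t$,
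\[
\|\partial W\|\asymp\|W_t\|\asymp\|\DD W\|\asymp\|g[W]\|.
\]
\end{lemma}

\begin{proof}
Taking $\zeta=W_t$ in (\ref{eq}) shows that $\|\partial W\|^2-\la\beta W_t,W_t\ra$ is constant. It is integrable at infinity, hence zero. This in turn gives $\|\DD W\|^2=-2\la W_t,g[W]\ra$.
\end{proof}

For $w\in L^2((0,\infty);L^2)$ write $\rho_w(\lambda)=i\lambda\int_0^\infty w(t)e^{-i\lambda t}dt$.

\begin{lemma}\label{four}
Let $W\in\cE$ be harmonic on a neighbourhood of $[0,\infty)$. Put $v=W_t$, $F=W(0)$, $f=v(0)$ and $q=\tau LR_\tau F$. Then for almost every $\lambda=1/\tau$,
\begin{align}
\rho_v(\lambda)&=T_\lambda(\beta f-i\tau LF)\label{f1}\\
&=T_\lambda\big(\beta f-b\cdot\nabla(F-R_\tau F)\big)-iq+T_\lambda B_\lambda^*(bq).\label{f2}
\end{align}
If $v$ decays exponentially, this holds for every $\lambda\neq0$.
\end{lemma}

\begin{proof}
Let $r=\rho_v/(i\lambda)$. The transform of (\ref{eq}) for $v$ is
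\[
\lambda^2\big(\la r,\zeta\ra+\la B_\lambda r,B_\lambda\zeta\ra\big)=-\la bf,\nabla\zeta\ra-i\lambda\la\beta f,\zeta\ra+\la g[v](0),\zeta\ra .
\]
By (\ref{eq}) for $W$ at $t=0$, the last term equals $\la bf,\nabla\zeta\ra-\la\partial F,\partial\zeta\ra$. This proves (\ref{f1}). For (\ref{f2}), expand $B_\lambda^*B_\lambda$ to get, in the dual of $\cD$,
\[
\tau LF=(1+\tau^2L)q=(1+B_\lambda^*B_\lambda)q-i\tau b\cdot\nabla q+iB_\lambda^*(bq),
\]
and note that $\tau q=F-R_\tau F$.
\end{proof}

\subsection{Averages in the vertical variable}

For $\rho:\RR\setminus\{0\}\to L^2(X)$ set
\[
\osc_j\rho=\sup_{\lambda,\lambda'\in I_j}\|\rho(\lambda)-\rho(\lambda')\|,\qquad
\cA\rho(x)=\sup_j\int_{I_j}|\rho(\lambda)(x)|\frac{d\lambda}{|\lambda|},
\]
and $O_\rho(t)=\sum_j\min(t/\tau_j,\tau_j/t)\osc_j\rho$. If $m$ is a Schwartz function with integral zero, then
\begin{equation}\label{osc}
\Big\|t\int\rho(\lambda)m(t\lambda)d\lambda\Big\|\lesssim_mO_\rho(t),\qquad
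\int_0^\infty O_\rho(t)^2\frac{dt}t\lesssim\sum_j(\osc_j\rho)^2 .
\end{equation}
The first bound follows by subtracting $\rho(1/t)$ and telescoping through the overlapping sets $I_j$. It is uniform over bounded sets of Schwartz functions. The second is Young's inequality.

Fix $0\le k\in C_c^\infty(0,1)$ with integral $1$. For $n\ge0$ put $k_n(s)=2^nk(2^n(s-1))$ and $A_nw(t)=\int w(ts)k_n(s)ds$. Pointwise in $x$,
\begin{equation}\label{avg}
\sup_t|A_nw|\lesssim(n+1)\cA\rho_w,\qquad \sup_t|w-A_nw|\le2^{-n/2}\Big(\int_0^\infty t|w_t|^2dt\Big)^{1/2}.
\end{equation}
The second bound is the Cauchy--Schwarz inequality. For the first, extend $w$ by zero and replace $k_n$ by its odd extension. This does not change $A_nw$, and the Fourier transform of the odd extension is $O(\min(|\xi|,1,2^n/|\xi|))$.

\subsection{The Dunkl setting}

We refer to \cite{Ro} for the basic theory. Let $\cD=\{f\in L^2(\omega):Df\in L^2(\omega)\}$, with $D$ taken weakly. By the Dunkl transform $C_c^\infty$ is a core, and
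\begin{equation}\label{form}
\int|Df|^2d\omega=\int\Big(|\nabla f|^2+\sum_{\alpha\in\cR_+}\kappa(\alpha)\frac{|f-\sigma_\alpha f|^2}{\la\alpha,x\ra^2}\Big)d\omega .
\end{equation}
Identify $f$ with the vector $(f\circ\sigma)_{\sigma\in G}$ on a chamber $X$, and let $\cF$ consist of the restrictions to $X$ of the invariant elements of $\cD$. The right side of (\ref{form}) is then $\|\partial f\|^2$ for a nonnegative matrix $V$, so $L=D^*D$. Compactly supported Lipschitz functions lie in $\cD$, which gives $\cD\subset\cF^{|G|}$. Since $D(hf)=hDf+f\nabla h$ for invariant $h$, approximation by smooth functions gives (H1) and (H2). The semigroup $e^{-sL}$ is Markov on $L^2(\RR^d,\omega)$ and commutes with $D$. With $b=\nabla\varphi$,
\begin{equation}\label{gauge}
T_\lambda=e^{i\lambda\varphi}R_\tau e^{-i\lambda\varphi}.
\end{equation}

A $\kappa$-harmonic function is smooth, and is reproduced by Dunkl convolution with radial bumps \cite[Proposition 3.5 and the proof of Lemma 5.6]{JL}. Hence, if the orbit $\mathcal O$ of the closed ball of radius $r$ about a point $Z$ lies in $\Omega$, then
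\begin{equation}\label{mv}
|u(Z)|\le cr^{-(d+1+2|\kappa|)/p}\|u\|_{L^p(\mathcal O,\,d\omega dy)},\qquad r|\nabla u(Z)|\le c\sup_{\mathcal O}|u|.
\end{equation}
Here $c$ depends on $d$ and $\kappa$; these bounds are used only qualitatively. Mollifying and applying the same reproducing formula shows that weak solutions in $L^2_{loc}$ are smooth.

It follows that, if $u^\varphi\in L^2_{loc}((0,\infty);L^2(\omega))$, then $u$ is $\kappa$-harmonic exactly when $u^\varphi$ is harmonic. Indeed the two weak formulations correspond under the change of variables, for compactly supported Lipschitz test functions. Admissibility of $u^\varphi$ comes from Caccioppoli's inequality with invariant Lipschitz cut-offs.

\section{Some auxiliary propositions}

Up to the end of Proposition \ref{para}, the indices $i,j$ run through a finite interval of integers $[j_0,j_1]$, and no constant depends on that interval. Terms involving $j-1$ are omitted for $j=j_0$.

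\begin{lemma}\label{corr}
Let $0\le\gamma\in L^2\cap L^\infty$, $0<\theta\le1$ and $M_j=\max_{i\ge j}R^0_{\tau_i}\gamma$. There exist $a_j\in\cF$ with $|a_j|\le\theta\tau_j$, and numbers $\ve_j\ge0$ with $\sum\ve_j^2\lesssim_\theta\|\gamma\|^2$, with the following properties. Put $Y_j=b+\nabla a_j$ and $c_j=a_{j-1}-a_j$, and drop the index $j$.

{\rm(i)} $\|Ma/\tau\|+\|Mc/\tau\|+\|M\nabla c\|+\|\tau\nabla M\|\le\ve$.

{\rm(ii)} If $\Phi\in\cF$ and $|\Phi|\lesssim M^2$, then, provided the right side is finite,
\[
\tau\Big|\int Y\cdot\nabla\Phi\Big|\lesssim\ve\Big(\ve+\Big\|\frac{|\Phi|+\tau|\nabla\Phi|+|\Phi||Y|}M\Big\|\Big).
\]

{\rm(iii)} If $\zeta\in\cF^N$ and $|\zeta|\lesssim M$, then $\|\zeta Y\|\lesssim\ve+\|\zeta\|+\tau\|\nabla|\zeta|\|$.

{\rm(iv)} If $\zeta,\eta\in\cF^N$ and $|\zeta|+|\eta|\lesssim M$, then
\[
\tau\Big|\int\zeta\cdot(Y\cdot\nabla\eta)\Big|\lesssim(\ve+\tau\|\nabla\zeta\|)(\ve+\|\eta\|+\tau\|\nabla\eta\|).
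\]
The constants in {\rm(ii)--(iv)} do not depend on $\theta$. Quotients are read as $0$ where $M=0$.
\end{lemma}

\begin{proof}
Since $|\nabla M_j|^2\le\sum_{i\ge j}|\nabla R^0_{\tau_i}\gamma|^2$, the spectral theorem gives $\sum\|\tau_j\nabla M_j\|^2\lesssim\|\gamma\|^2$. For $a\in\cF$ define
\[
J_j(a)=\int M_j^2\Big(|b+\nabla a|^2+\frac{a^2}{\tau_j^2}\Big),\qquad [a]_j^2=\int M_j^2\Big(|\nabla a|^2+\frac{a^2}{\tau_j^2}\Big),\qquad m_j=\inf J_j,
\]
and let $J_{j_1+1}=0$. By (\ref{max}), $m_j\le J_j(0)\lesssim\|\gamma\|^2$. Because $M_{j+1}\le M_j$,
\begin{equation}\label{mono}
J_{j+1}(a)\le J_j(a)-\tfrac34\|M_ja/\tau_j\|^2 .
\end{equation}
We may assume $\gamma\ne0$. Let $\delta=\|\gamma\|^2/(j_1-j_0+1)$ and $e_j=m_j-m_{j+1}+\delta$, so that $\sum e_j\lesssim\|\gamma\|^2$. Choose $a_j^0$ with $J_j(a_j^0)\le m_j+\delta$. By (\ref{mono}), $\|M_ja_j^0/\tau_j\|^2\le\frac43e_j$.

Let $a_j$ be the truncation of $a_j^0$ at $\pm\theta\tau_j$. Then
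\[
J_j(a_j)-m_j\le\delta+K^2\int_{|a_j^0|\ge\theta\tau_j}M_j^2\lesssim_\theta e_j .
\]
By (\ref{mono}) also $J_j(a_{j-1})-m_j\lesssim_\theta e_{j-1}$. The parallelogram law now gives $[c_j]_j^2\lesssim_\theta e_j+e_{j-1}$. Define $\ve_j$ as the left side of (i) plus $(J_j(a_j)-m_j)^{1/2}$.

Since $J(a+sh)\ge m$ for all real $s$, we have
\[
\Big|\int M^2Y\cdot\nabla h\Big|\le\ve\,[h],\qquad h\in\cF .
\]
Take $h=\Phi/(M^2+\epsilon)$ and let $\epsilon\to0$. Then $M^2\nabla h\to\nabla\Phi-2\Phi\nabla M/M$, and
\[
\tau[h]\lesssim\|\tau\nabla\Phi/M\|+\|\Phi/M\|+\|\tau\nabla M\|.
\]
Dominated convergence and (i) give (ii).

For (iii), let $S=\|\zeta Y\|$, which is finite because $\zeta$ is bounded. Put $\Phi=a|\zeta|^2/\tau$. From $Y=b+\nabla a$,
\[
S^2=\int|\zeta|^2Y\cdot b+\tau\int Y\cdot\nabla\Phi-2\int a|\zeta|\,Y\cdot\nabla|\zeta| .
\]
Write $n=\|\zeta\|+\tau\|\nabla|\zeta|\|$. By (ii) and $|\nabla a|\le|Y|+K$, the right side is $\lesssim Sn+\ve(\ve+n+S)$. This proves (iii).

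For (iv), write $\zeta\cdot(Y\cdot\nabla\eta)=Y\cdot\nabla(\zeta\cdot\eta)-\eta\cdot(Y\cdot\nabla\zeta)$. Apply (ii) to $\Phi=\zeta\cdot\eta$ and (iii) to $\eta$.
\end{proof}

We say that a sequence $(g_j)$ is {\em controlled by} $\gamma$ if, almost everywhere,
\[
\max_j|g_j|+\sum_j|g_j-g_{j-1}|\le\gamma .
\]

\begin{proposition}\label{quad}
If a real sequence $(g_j)$ is controlled by $\gamma\in L^2$, then
\[
\sum_j\ \sup_{\lambda,\lambda'\in I_j}\|(T_\lambda-T_{\lambda'})g_j\|^2\lesssim\|\gamma\|^2 .
\]
\end{proposition}

\begin{proof}
Multiplying by $1_{\{\gamma\le n\}}$, we may assume $\gamma$ bounded. Repeating the first term of the sequence, we need only sum over $j>j_0$. We use Lemma \ref{corr} with $\theta$ to be chosen.

{\em Step 1: a real model of the resolvent.} Let $z_j$ maximize
\[
2\la g_j,z\ra-\int(1+|Y_j|^2)|z|^2-\tau_j^2\|\partial z\|^2,\qquad z\in\cD ,
\]
and call the maximum $E_j$. Then $0\le E_j\le\|\gamma\|^2$. By Lemma \ref{dom} with $b=0$ we have $|z_j|\le M_j$. Put $d_j=\tau_j\|\partial z_j\|$. Using $z=z_j$ as a competitor for $E_{j-1}$ gives
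\begin{equation}\label{tel}
E_{j-1}-E_j\ge\tfrac34d^2-2\int|g_j-g_{j-1}|M-\int|z|^2|\nabla c|^2-2\int|z|^2Y\cdot\nabla c .
\end{equation}
We have $\int|z|^2|\nabla c|^2\le\ve^2$. Since $|c|\le2\theta\tau$, parts (i) and (iii) of the lemma give $\|(c/\tau)zY\|\lesssim\ve+\theta d$. Part (ii) with $\Phi=c|z|^2/\tau$ then yields
\[
\Big|\int|z|^2Y\cdot\nabla c\Big|\le\tau\Big|\int Y\cdot\nabla\Phi\Big|+2d\,\|(c/\tau)zY\|\lesssim\ve^2+\ve d+\theta d^2 .
\]
Fix $\theta=\theta(K)$ so small that the last term is absorbed in (\ref{tel}). Summing over $j$ and using (\ref{max}), we get $\sum d_j^2\lesssim\|\gamma\|^2$.

The same argument with all $Y_j$ replaced by $0$ applies to $z_j^0=R_{\tau_j}g_j$. It shows that $|z_j^0|\le M_j$ and that $d_j^0=\tau_j\|\partial z_j^0\|$ satisfies $\sum(d_j^0)^2\lesssim\|\gamma\|^2$.

{\em Step 2: comparison.} Fix $j$ and $\lambda\in I_j$, and keep $\tau=\tau_j$. Put
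\[
\eta=e^{i\lambda a}T_\lambda g-z,\qquad B=\lambda^{-1}\partial-iY,\qquad S^2=\|\eta\|^2+\|B\eta\|^2 .
\]
By Lemma \ref{dom} and (\ref{max}), $|T_\lambda g|\le16M$, so $|\eta|\le17M$. Since $|\nabla|\eta||\le|\lambda B\eta|$, part (iii) gives
\begin{equation}\label{coer}
\|\eta Y\|+\|\eta\nabla a\|+\tau\|\partial\eta\|\lesssim\ve+S .
\end{equation}
Now $B_\lambda e^{-i\lambda a}=e^{-i\lambda a}B$. Test the equation of $T_\lambda g$ with $e^{-i\lambda a}\eta$, test that of $z$ with $\eta$, and subtract:
\[
S^2=\la g,(e^{-i\lambda a}-1)\eta\ra+(\tau^2-\lambda^{-2})\la\partial z,\partial\eta\ra-\frac i\lambda\la\nabla z,Y\eta\ra+\frac i\lambda\la Yz,\nabla\eta\ra .
\]
In the first term write $g=z^0+\tau^2Lz^0$. That term is then
\[
\lesssim\|Ma/\tau\|\|\eta\|+d^0(\tau\|\partial\eta\|+\|\eta\nabla a\|).
\]
The second and third terms are $\lesssim d(\ve+S)$ by (\ref{coer}). The fourth is $\lesssim(\ve+d)(\ve+S)$ by (iv). Hence $S\lesssim\ve+d+d^0$.

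Finally $\|(e^{i\lambda a}-1)T_\lambda g\|\lesssim\|Ma/\tau\|\le\ve$. Therefore $\|T_\lambda g_j-z_j\|\lesssim\ve_j+d_j+d_j^0$ for all $\lambda\in I_j$. As $z_j$ does not depend on $\lambda$, the proposition follows.
\end{proof}

\begin{proposition}\label{para}
Let $F\in\cD$. There exist a sequence $(g_j)$, controlled by some $\gamma$, and fields $X_j\in L^2$ such that, in the dual of $\cD$,
\[
b\cdot\nabla(F-R_{\tau_j}F)=g_j+\tau_j\partial^*X_j,\qquad \|\gamma\|^2+\sum_j\|X_j\|^2\lesssim\|\partial F\|^2 .
\]
\end{proposition}

\begin{proof}
Normalize $\|\partial F\|=1$. We have $(R_{\tau_{i-1}}-R_{\tau_i})F=\tau_i\eta_i$, where $\eta_i=R_{\tau_i}x_i$ and $x_i=\frac34\tau_iLR_{\tau_{i-1}}F$. By the spectral theorem $\sum\|x_i\|^2\lesssim1$. We claim that for all $Z_i\in\cD$,
\begin{equation}\label{pp}
\Big|\sum_i\tau_i\la Z_i,b\cdot\nabla\eta_i\ra\Big|\lesssim\big\|\max_i|Z_i|\big\|+\Big(\sum_i\|\tau_i\partial Z_i\|^2\Big)^{1/2}.
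\end{equation}
Assume the right side is $1$. Since $\|Z_i-R_{\tau_i}Z_i\|\le\|\tau_i\partial Z_i\|$ and $\|\tau_i\partial\eta_i\|\le\|x_i\|$, we may replace $Z_i$ on the left by $\zeta_i=R_{\tau_i}Z_i$.

Apply Lemma \ref{corr} with $\theta=1$ to the function $\max|Z_i|+(\sum|x_i|^2)^{1/2}$. (If it is unbounded, first restrict $Z_i$ and $x_i$, inside the resolvents, to the set where it is at most $n$, and let $n\to\infty$ at the end.) Then $|\zeta_i|,|\eta_i|\le M_i$. From $b=Y-\nabla a$,
\[
\tau\la\zeta,b\cdot\nabla\eta\ra=\tau\int\zeta\cdot(Y\cdot\nabla\eta)-\la(a/\tau)\zeta,\tau^2L\eta\ra+\tau\la a\,\partial\zeta,\partial\eta\ra .
\]
By (iv) and (i) this is $\lesssim(\ve_i+\|\tau_i\partial\zeta_i\|)(\ve_i+\|x_i\|)$. Summing proves (\ref{pp}).

The Hahn--Banach theorem now gives $\tau_ib\cdot\nabla\eta_i=y_i+\tau_i\partial^*X_i'$ with $\|\sum|y_i|\|^2+\sum\|X_i'\|^2\lesssim1$. Take
\[
g_j=b\cdot\nabla(F-R_{\tau_{j_0}}F)+\sum_{j_0<i\le j}y_i,\qquad X_j=\sum_{j_0<i\le j}2^{i-j}X_i' .\qedhere
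\]
\end{proof}

The last proposition concerns scalar functions on any $\sigma$-finite measure space. Let $e^{-sA}$ be a symmetric sub-Markov semigroup, and let $0\le w\in{\rm Dom}(A)$ vanish outside a set $O$ of finite measure. The function $(w-e^{-sA}w)/s$ is nonpositive off $O$ and has nonnegative integral. Letting $s\to0$, we get
\begin{equation}\label{tail}
Aw\le0\ \text{ off }O,\qquad\int_{O^c}|Aw|\le\int_OAw .
\end{equation}

\begin{proposition}\label{extra}
Let $\Theta$ be a linear map from ${\rm Dom}(A)$ to scalar or vector $L^2$ with $\|\Theta F\|_2\le\|AF\|_2$. Suppose that $\|\Theta w\|_1\le2\int_O|\Theta w|$ for all $w$ and $O$ as above. Then
\[
\|\Theta F\|_p\le C_p\|AF\|_p,\qquad F\in{\rm Dom}(A),\quad1<p\le2,
\]
with $C_p$ depending only on $p$.
\end{proposition}

\begin{proof}
Let $A_\delta=A+\delta$ with $\delta>0$. Let $0\le h\in L^1\cap L^\infty$ with $\|h\|_p=1$, and let $\alpha>0$.

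Put $n_\epsilon(s)=\min(s_+/\epsilon,1)$. The monotone equation $A_\delta v+\alpha n_\epsilon(v)=h$ has a unique solution. Testing with positive parts shows that $v\ge0$, and that $v$ decreases when $\alpha$ increases or $\epsilon$ decreases. Testing with $n_\epsilon(v)$ gives $\|\alpha n_\epsilon(v)\|_2\le\|h\|_2$. Letting $\epsilon\to0$, we obtain $0\le v_\alpha\in{\rm Dom}(A)$, decreasing in $\alpha$, with
\[
h=m_\alpha+A_\delta v_\alpha,\qquad0\le m_\alpha\le\alpha,\qquad m_\alpha=\alpha\ \text{ on }O_\alpha=\{v_\alpha>0\}.
\]
The set $O_\alpha$ has finite measure since $m_\alpha\in L^2$. By (\ref{tail}), $\alpha\mu(O_\alpha)\le\int_{O_\alpha}h$. Thus $v_\alpha=0$ for $\alpha>\|h\|_\infty$, and H\"older's inequality gives
\[
\mu(O_\alpha)\le\alpha^{-p},\qquad\int_{O_\alpha^c}|A_\delta v_\alpha|\le\int_{O_\alpha}h\le\alpha^{1-p}.
\]
Off $O_\alpha$ we have $m_\alpha=h+|A_\delta v_\alpha|\le\alpha$. Hence $\|m_\alpha\|_2^2\le5\alpha^{2-p}$.

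Next let $w=v_\alpha-v_{2\alpha}$. It is nonnegative, it vanishes off $O_\alpha$, and $|A_\delta w|\le2\alpha$. By (\ref{tail}), $\|A_\delta w\|_1\le4\alpha\mu(O_\alpha)$, so $\|A_\delta w\|_2^2\le8\alpha^2\mu(O_\alpha)$. The two hypotheses on $\Theta$ give
\[
\|\Theta w\|_1\le2\mu(O_\alpha)^{1/2}\|A_\delta w\|_2\le6\alpha^{1-p}.
\]
Summing over the levels $2^k\alpha$, $k\ge0$, yields $\|\Theta v_\alpha\|_1\le C_p\alpha^{1-p}$.

As $\Theta A_\delta^{-1}h=\Theta A_\delta^{-1}m_\alpha+\Theta v_\alpha$, we get $\mu\{|\Theta A_\delta^{-1}h|>\alpha\}\le C_p\alpha^{-p}$. This holds for all $1<p<2$. By Marcinkiewicz's theorem $\Theta A_\delta^{-1}$ is bounded on these $L^p$, uniformly in $\delta$. Finally $\Theta A_\delta^{-1}AF\to\Theta F$ in $L^2$ as $\delta\to0$, and Fatou's lemma applies.
\end{proof}

\section{The proof of Theorem \ref{thm-1}}

\begin{lemma}\label{upper}
If $f\in\cD$ and $v(t)=P_tf$, then $\|v^*\|+\|\cG v\|\lesssim\|f\|$.
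\end{lemma}

\begin{proof}
Suppose first that $V\ge m^2$ for some $m>0$. Caccioppoli's inequality gives $\int_{s+1}^\infty\|\DD v\|^2\le C_m\int_s^{s+1}\|\DD v\|^2$, so $v$ decays exponentially. It suffices to treat the translates $v(\cdot+s)$. We may therefore assume that $v$ is harmonic near $t=0$; in particular $\|\cG v\|<\infty$.

Let $W=-\int_t^\infty v$ and $F=W(0)$. By Lemma \ref{rel}, $\|\partial F\|\asymp\|f\|$. For $\lambda=1/\tau\in I_j$ the spectral theorem gives
\[
\|q\|+\|\partial(R_\tau-R_{\tau_j})F\|\lesssim\|\tau_jLR_{\tau_j}F\|,
\]
and the squares of the right side have sum $\lesssim\|\partial F\|^2$. Thus (\ref{f2}) and Proposition \ref{para} give, for $j$ in any finite interval,
\begin{equation}\label{dec}
\rho_v(\lambda)=T_\lambda g_j+s_{j,\lambda}\quad(\lambda\in I_j),\qquad\|\gamma\|^2+\sum_j\sup_{\lambda\in I_j}\|s_{j,\lambda}\|^2\lesssim\|f\|^2,
\end{equation}
with $(g_j)$ controlled by $\gamma$. Proposition \ref{quad}, Lemma \ref{dom} and (\ref{max}) now imply
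\begin{equation}\label{both}
\sum_j(\osc_j\rho_v)^2+\|\cA\rho_v\|^2\lesssim\|f\|^2 .
\end{equation}

Put $w=tv_t$, and let $|\!|\!|\cdot|\!|\!|$ be the norm of $L^2(d\mu\,dt/t)$. We have
\[
A_nw(t)=\frac t{2\pi}\int\rho_v(\lambda)m_n(t\lambda)d\lambda,\qquad m_n(\xi)=\int sk_n(s)e^{i\xi s}ds,
\]
and $m_n$ has integral zero. So $|\!|\!|A_nw|\!|\!|\lesssim_n\|f\|$ by (\ref{osc}) and (\ref{both}). On the other hand, by (\ref{int}),
\[
|\!|\!|w-A_nw|\!|\!|\le2^{-n}|\!|\!|tw_t|\!|\!|\lesssim2^{-n}|\!|\!|w|\!|\!| .
\]
A large $n=n(K)$ gives $|\!|\!|w|\!|\!|\lesssim\|f\|$. By Lemma \ref{rel} this means $\|\cG v\|\lesssim\|f\|$. Then (\ref{avg}) gives $v^*\lesssim\cA\rho_v+\cG v$, and the maximal estimate follows.

For general $V$, let $v^m$ be the solution for the potential $V+m^2$, $0<m\le1$. Comparison with $(1-t)_+f$ shows that $\cE(v^m)+m^2\int\|v^m\|^2dt$ is bounded. Every weak limit as $m\to0$ is harmonic, of finite energy and with trace $f$, so it equals $v$. Hence $v^m(t)\to v(t)$ weakly for each $t$, and $\DD v^m\to\DD v$ weakly. Both estimates pass to the limit by lower semicontinuity; for $v^*$, consider finitely many $t$ at a time.
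\end{proof}

{\em Proof of part} (i). By the lemma and (\ref{int}), $P_t$ extends to $L^2$, and $P_tf$ is harmonic with the stated bounds. For $f\in\cD$ we have $P_tf\to f$ almost everywhere, because $v_t(x,\cdot)\in L^2$ for almost every $x$. The maximal estimate extends this to all $f\in L^2$, and also gives convergence in norm.

Now let $v$ be harmonic with $\sup\|v(t)\|<\infty$. By (\ref{int}), $\|\DD v(t)\|=O(1/t)$. So $v(s+\cdot)\in\cE$, and $v(s+t)=P_tv(s)$. If $f$ is a weak limit point of $v(s)$ as $s\to0$, then $v(t)=P_tf$. This proves the representation and the uniqueness.

\smallskip
{\em Proof of part} (ii). Assume $\|\cG v\|<\infty$. By (i) it suffices to prove $\|v(\delta)\|\lesssim\|\cG v\|$ for $\delta>0$. After a translation we assume that $v$ is harmonic near $0$, and we estimate $v(0)$.

Let $h\in L^2$ be real and $\rho(\lambda)=T_\lambda h$. Proposition \ref{quad} and (\ref{osc}) give $\int O_\rho(s)^2ds/s\lesssim\|h\|^2$. Fix $0\le\phi\in C_c^\infty(-\frac14,\frac14)$ with integral $1$, let $\phi_s=s^{-1}\phi(\cdot/s)$, and define
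\[
Z(t)=-\frac1{2\pi}\int T_\lambda h\ \widehat\phi(s\lambda)e^{i\lambda t}d\lambda .
\]
Then $Z\in L^2(\RR;\cD)\cap H^1(\RR;L^2)$. For every $\zeta$ in this space, Plancherel's theorem gives
\[
\iint\DD Z\cdot\DD\zeta=\int\phi_s''(t)\la h,\zeta(t)\ra dt .
\]
In particular $Z$ is harmonic for $t<-s/4$. For $-2s\le t\le-s/4$ the function $\widehat\phi(\xi)e^{i\xi t/s}$ has integral zero, so $\|Z(t)\|\lesssim O_\rho(s)/s$ by (\ref{osc}).

Let $w(t)=v_t(t+2s)$. Let $\chi(t)$ vanish for $t\le-3s/2$ and equal $1$ for $t\ge-s/2$, with $|\chi'|\lesssim1/s$. Test the equation of $Z$ with $\chi w$ and that of $w$ with $\chi Z$. Subtracting,
\[
\int\phi(\sigma)\la h,v_{ttt}((2+\sigma)s)\ra d\sigma=\iint(w\,\DD Z-Z\,\DD w)\cdot(-b,0,1)\,\chi' .
\]
By (\ref{int}), the right side is bounded by a constant times
\[
s^{-3}O_\rho(s)\Big(s\int_{s/4}^{2s}\|v_t\|^2dt\Big)^{1/2}.
\]
Multiply by $s^2$ and integrate over $s>0$. The right side contributes $\lesssim\|h\|\|\cG v\|$. As $t\to\infty$, the functions $tv_t$ and $t^2v_{tt}$ tend to $0$ by (\ref{int}), and $v$ tends to $0$ weakly. So the left side contributes $-2\la h,v(0)\ra\int\phi(\sigma)(2+\sigma)^{-3}d\sigma$. Hence $\|v(0)\|\lesssim\|\cG v\|$. \qed

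\smallskip
{\em Proof of Corollary \ref{cor-1}.} By Section 2.4, $v=u^\varphi$ is harmonic. By (\ref{mv}) it tends to $0$ uniformly, hence weakly, as $t\to\infty$. The last integral in the corollary equals $2\|\cG v\|^2$, by \cite[Lemma 5.2]{JL}.

It remains to bound the scalar maximal function on $\RR^d$ without losing a factor depending on $|G|$. In (\ref{dec}), regard the $g_j$ as scalar functions on $\RR^d$ and let $\gamma'=\max_j|g_j|$. Minkowski's inequality on each orbit gives $\|\gamma'\|_{L^2(\omega)}\le\|\gamma\|$. By (\ref{gauge}), $|T_\lambda g_j|\le R_\tau\gamma'$ pointwise, also when $m^2$ is added to $L$. The maximal ergodic theorem for $e^{-sL}$ therefore bounds the scalar function $\cA\rho_v$. The rest of the proof of Lemma \ref{upper} is unchanged. \qed

\section{The proof of Theorem \ref{thm-2}}

We flatten the lower boundary of $\Omega_1$. Let $Sw(x,t)=w(x,t+\varrho(x))$. On the Fourier side $S$ is multiplication by $e^{i\lambda\varrho}$, so by (H2) it is a bijection of $L^2(\RR;\cD)\cap H^1(\RR;L^2)$. Let $\DD'$ be defined with the bounded field $b'=b-h\nabla\psi$. Then $\DD'S=S\DD$. In this section the energy spaces and Theorem \ref{thm-1} refer to $b'$.

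Let $\eta(t)$ be smooth, equal to $1$ for $t\le h/2$ and to $0$ for $t\ge3h/4$. Put $w=S(\eta v)$ for $t>0$. This function involves only values of $v$ in $\Omega_1\cap\{\psi>1/4\}$, and it is admissible. If $\zeta$ is a test function and $\tilde\zeta=S^{-1}\zeta$, then $\eta\tilde\zeta$ vanishes on $\{\psi\le1/4\}$. The equation of $v$ gives
\[
\iint\DD'w\cdot\DD'\zeta=\iint(v\,\DD\tilde\zeta-\tilde\zeta\,\DD v)\cdot(-b,0,1)\,\eta' .
\]
The last integral extends over $\{\psi>1/4\}\times[h/2,3h/4]$, where $v$ and $\DD v$ are square integrable. So it defines a bounded functional of $\zeta\in\cE_0$. Let $w_1\in\cE_0$ represent it. Then $w_0=w-w_1$ is harmonic. Moreover $w_0(1+\cdot)\in\cE$, so Lemma \ref{upper} gives
\begin{equation}\label{far}
\sup_{t\ge1}\|w_0(t)\|^2+\int_1^\infty t\|\DD'w_0\|^2dt<\infty .
\end{equation}

We claim that $\|w_0(t)\|$ is bounded for $t\le1$ as well. In case (i) this holds because $w$ is bounded, $\mu\{\psi>1/4\}<\infty$, and $\|w_1(t)\|=O(\sqrt t)$. In case (ii), the hypothesis and (\ref{far}) give $\cG w_0\in L^2$. The harmonic function $w_0(t)-w_0(t+1)$ tends to $0$ in $L^2$ as $t\to\infty$. By Theorem \ref{thm-1}(ii) it is bounded in $L^2$, and the claim follows from (\ref{far}).

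In both cases Theorem \ref{thm-1}(i) shows that $w_0$ has vertical limits almost everywhere and that $\cG w_0\in L^2$. Also $w_1(x,t)\to0$ almost everywhere. Since $w=v$ on $E\times(0,h/2)$, the limits of $v$ exist almost everywhere on $E$. Finally $t\le2(t-\varrho)$ in $\Omega_2$, so
\[
\iint_{\Omega_2}t|\DD v|^2\le2\int_0^ht\|\DD'w\|^2dt<\infty .\qquad\qed
\]

\section{The proof of Theorem \ref{thm-3}}

We now work with functions on $(\RR^d,\omega)$ and $b=\nabla\varphi$. Constants have the dependence stated in the theorem.

The Riesz vector ${\bf R}=DL^{-1/2}$ is an isometry on $L^2$. It is bounded on $L^p$ for $1<p<\infty$ \cite{AS,He}, with a bound independent of $d$ when $\kappa=0$ \cite{St3}. The same holds for ${\bf R}^*$ by duality. Since ${\bf R}^*{\bf R}=1$,
\begin{equation}\label{riesz}
\|DF\|_p\asymp\|L^{1/2}F\|_p,\qquad F\in\cD .
\end{equation}

Consider the quadratic form $F\mapsto\inf\{\cE(w):w\in\cE,\ w(0)=F\}$. It is comparable to the form for $b=0$, which is $\|L^{1/4}F\|^2$, so it is closed and densely defined. It is Markovian, because truncation of $w$ to $[0,1]$ does not increase $\cE(w)$. Let $\Lambda$ be the associated operator, the Dirichlet-to-Neumann map.

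\begin{lemma}\label{dtn}
We have ${\rm Dom}(\Lambda)=\cD$. If $F\in\cD$ and $W(t)=P_tF$, then as $t\to0$, $W(t)\to F$ in $\cD$, and in $L^2$,
\[
g[W](t)\to\Lambda F,\qquad W_t(t)\to f:=(b\cdot\nabla F-\Lambda F)/\beta .
\]
Moreover $\sup_t\|\DD W(t)\|\lesssim\|DF\|$, and for $1<p\le2$,
\begin{equation}\label{lp}
\|f\|_p+\|\nabla F\|_p\lesssim\|DF\|_p\asymp\|\Lambda F\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in\cD$ and $\widetilde W(t)=W((t-s)_+)$. Since $\widetilde W-W\in\cE_0$,
\[
\int_0^s\|W_t\|^2dt\le\cE(\widetilde W-W)=\cE(\widetilde W)-\cE(W)=s\|\partial F\|^2 .
\]
By (\ref{int}), $\|W_t(t)\|\lesssim\|\partial F\|$ for all $t$. So $W_t(t)$ converges in $L^2$, by Theorem \ref{thm-1}. Lemma \ref{rel}, applied to differences of translates of $W$, shows that $\partial W(t)$ and $g[W](t)$ converge too. By (\ref{eq}), $\iint\DD W\cdot\DD\zeta=\la g[W](0),\zeta(0)\ra$ for $\zeta\in\cE$. Hence $F\in{\rm Dom}(\Lambda)$, $\Lambda F=g[W](0)$ and $\|\Lambda F\|\asymp\|\partial F\|$.

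Conversely, let $F\in{\rm Dom}(\Lambda)$ and let $W$ be its minimizing extension. Convexity gives $\cE(W(s+\cdot))\ge\cE(W)+2\la\Lambda F,W(s)-F\ra$. Thus
\[
\int_0^s\|\DD W\|^2dt\le2\|\Lambda F\|\Big(s\int_0^s\|\DD W\|^2dt\Big)^{1/2}.
\]
So $\liminf_{s\to0}\|\partial W(s)\|<\infty$, and $F\in\cD$.

Now apply Proposition \ref{extra}, up to constant factors, with $(A,\Theta)$ equal to $(\Lambda,L^{1/2})$, $(L^{1/2},\Lambda)$ and $(L^{1/2},\nabla)$. The $L^1$ hypothesis holds by (\ref{tail}) in the first two cases, and by locality in the third. Together with (\ref{riesz}) this gives (\ref{lp}).
\end{proof}

\begin{lemma}\label{flat}
Let $1<p<\infty$, and write $\|h_\tau\|_{p,2}=\|(\int_0^\infty|h_\tau|^2d\tau/\tau)^{1/2}\|_p$. Then
\begin{gather*}
\|\tau L^{1/2}R_\tau h\|_{p,2}\lesssim\|h\|_p,\qquad
\|R_\tau h_\tau\|_{p,2}+\|\tau L^{1/2}R_\tau h_\tau\|_{p,2}\lesssim\|h_\tau\|_{p,2},\\
\big\|\sup_\tau(|R_\tau h_\tau|+|\tau DR_\tau h_\tau|)\big\|_p\lesssim\|h\|_p\quad\text{if }|h_\tau|\le h .
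\end{gather*}
The constants depend only on $p$, except that the last may depend on $d,\cR,\kappa$ when $\kappa\ne0$.
\end{lemma}

\begin{proof}
We use three results of Stein \cite{St2} on symmetric Markov semigroups, whose constants depend only on $p$: the maximal theorem, the bound $\|\tau Le^{-\tau L}h\|_{p,2}\lesssim\|h\|_p$, and the bound $\|L^{i\xi}\|_{p\to p}\lesssim e^{\pi|\xi|/2}$.

The function $z^{-1/2}(1+z)^{-1}$ is the Laplace transform of some $\vartheta$ with $0\le\vartheta(s)\lesssim\min(s^{1/2},s^{-1/2})$. Hence $\tau L^{1/2}R_\tau=\int s\tau^2Le^{-s\tau^2L}\vartheta(s)\,ds/s$, and the first bound follows.

The bound for $\|R_\tau h_\tau\|_{p,2}$ follows from positivity and the maximal theorem, by interpolation and duality. Mellin inversion gives
\[
\tau L^{1/2}R_\tau=\int_\RR\frac{\tau^{i\xi}L^{i\xi/2}}{4\cosh(\pi\xi/2)}d\xi .
\]
This proves the other half of the second bound, since an operator bounded on $L^p$ extends to Hilbert-valued functions by the Marcinkiewicz--Zygmund theorem.

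For the last bound write $R_\tau=\int_0^\infty e^{-s}e^{-s\tau^2L}ds$. The heat kernel $p_s$ satisfies $D^xp_s(x,y)=(y-x)p_s(x,y)/(2s)$. If $\kappa=0$, pair this with a unit vector and apply H\"older's inequality. Only a one-dimensional Gaussian moment appears, so for $1<r<p$,
\[
\sqrt s\,|\nabla e^{-sL}h_\tau|\le C_r(e^{-sL}h^r)^{1/r}.
\]
The maximal theorem in $L^{p/r}$ finishes this case. For general $\kappa$ use the bound of \cite[Theorem 3.1]{DH},
\[
p_s(x,y)\le C\Big(1+\frac{|x-y|}{\sqrt s}\Big)^{-2}\frac{\exp(-c\min_\sigma|x-\sigma y|^2/s)}{\omega(B(x,\sqrt s))}.
\]
It shows that $\sqrt s\,|De^{-sL}h_\tau|(x)$ is dominated by the sum, over the orbit of $x$, of the Hardy--Littlewood maximal function of $h$ for the doubling measure $\omega$.
\end{proof}

\begin{lemma}\label{key}
Let $F\in\cD$, and let $u$ be the $\kappa$-harmonic function with $u^\varphi(t)=P_tF$. Then $\|N_u\|_p\lesssim\|DF\|_p$ for $1<p\le2$.
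\end{lemma}

\begin{proof}
Put $W=u^\varphi$ and $U=(\nabla_\kappa u)^\varphi=(U',W_t)$, where $U'=DW-bW_t$. The components of $\nabla_\kappa u$ are $\kappa$-harmonic. By Lemma \ref{dtn}, $U(t)$ is bounded in $L^2$ and converges to $(DF-bf,f)$. Apply Corollary \ref{cor-1} to each component and sum the squares:
\begin{equation}\label{l2}
\|N_u\|_2^2+\int_0^\infty t\|U_t\|_2^2dt\lesssim\|DF\|_2^2 .
\end{equation}
This settles $p=2$.

Let $p<2$. We first show that
\begin{equation}\label{ap}
\|\cA\rho_U\|_p\lesssim\|DF\|_p .
\end{equation}
Set $\widetilde B=\tau D-ib=e^{i\lambda\varphi}\tau De^{-i\lambda\varphi}$, with $\tau=1/\lambda$. By (\ref{gauge}), $T_\lambda=(1+\widetilde B^*\widetilde B)^{-1}$. Formula (\ref{f1}) holds for the translates of $W$, and so for $W$ by Lemma \ref{dtn}. The algebra leading to (\ref{f2}) can be repeated with $D$ in place of $\partial$. With $h_\tau=\beta f-b\cdot(1-R_\tau)DF$ it gives
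\begin{align*}
\rho_{W_t}&=T_\lambda h_\tau+\big[-iq+T_\lambda\widetilde B^*(bq)\big],\\
\widetilde B\rho_{W_t}&=\widetilde BT_\lambda h_\tau-i(1-R_\tau)DF+\big[-bq+\widetilde BT_\lambda\widetilde B^*(bq)\big].
\end{align*}
An integration by parts in $t$ gives $\rho_{U'}=DF-i\widetilde B\rho_{W_t}$.

By (\ref{lp}) and the maximal theorem, $\|\sup_\tau|h_\tau|\|_p\lesssim\|DF\|_p$. So by Lemma \ref{flat} the terms outside the brackets have a supremum over $\lambda$ with $L^p$ norm $\lesssim\|DF\|_p$.

For the brackets, Lemma \ref{flat} and (\ref{riesz}) give $\|q\|_{p,2}\lesssim\|DF\|_p$. Up to unimodular factors on both sides,
\[
T_\lambda\widetilde B^*\ \text{ is }\ \tau L^{1/2}R_\tau{\bf R}^*,\qquad\widetilde BT_\lambda\widetilde B^*\ \text{ is }\ {\bf R}(1-R_\tau){\bf R}^* .
\]
The operators ${\bf R}$ and ${\bf R}^*$ extend to Hilbert-valued functions, at the cost of a factor depending only on $p$. By Lemma \ref{flat} both brackets therefore have $\|\cdot\|_{p,2}$ norm $\lesssim\|DF\|_p$, for each sign of $\lambda$. The Cauchy--Schwarz inequality on each $I_j$ completes the proof of (\ref{ap}).

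Consider now the sublinear operators
\[
\mathcal S_n:\ L^{1/2}F\longmapsto\sup_t|A_{n+1}U-A_nU| .
\]
By (\ref{avg}) and (\ref{l2}), $\mathcal S_n$ extends to $L^2$ with norm $\lesssim2^{-n/2}$. Let $r=(1+p)/2$. By (\ref{avg}) and (\ref{ap}) with exponent $r$, its norm on $L^r$ is $\lesssim n+1$. Here we approximate $h\in L^2\cap L^r$ in $L^2$ by $L^{1/2}(L^{1/2}+\delta)^{-1}h$, whose $L^r$ norm is at most $2\|h\|_r$. By Marcinkiewicz's theorem the $L^p$ norms of the $\mathcal S_n$ decay geometrically. Since
\[
N_u\le\sup_t|A_0U|+\sum_{n\ge0}\mathcal S_n(L^{1/2}F),
\]
the lemma follows from (\ref{avg}), (\ref{ap}) and (\ref{riesz}).
\end{proof}

We need one more elementary inequality. For a $C^1$ function $w$ on a ball about the origin of $\RR^d$,
\begin{equation}\label{poin}
|w(x)-w(0)|\le|x|\sup_{|z|\le|x|}|Dw(z)| .
\end{equation}
Indeed $z\cdot Dw=z\cdot\nabla w+\sum\kappa(\alpha)(w-\sigma_\alpha w)$, and the sum is nonnegative at a point where $w$ is largest on its orbit. So the derivative of $s\mapsto\max_\sigma w(s\sigma x)$ is at most $|x|\sup|Dw|$ almost everywhere. The same applies to $-w$.

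\smallskip
{\em Existence.} In (ii) choose $F_n\in C_c^\infty$ with $DF_n\to\Xi$. In (i) choose $F_n\in\cD$ with $\Lambda F_n\to g$. This is possible because $\Lambda$ is injective: for $g\in L^1\cap L^2$, the functions $\Lambda(\Lambda+\delta)^{-1}g$ are bounded in $L^1$ and tend to $g$ in $L^2$. In both cases $(DF_n)$ is Cauchy in $L^p$, by (\ref{lp}).

Let $u_n$ be the corresponding solutions and $W_n=u_n^\varphi$. By Lemma \ref{key} and (\ref{mv}), $\nabla_\kappa u_n$ converges locally uniformly. Subtract constants so that $u_n(0,\varphi(0)+1)=0$. Integrating vertically, and using (\ref{poin}) at a large height, we see that $u_n$ converges locally uniformly. The limit $u$ is $\kappa$-harmonic, and by (\ref{mv}) the derivatives converge too. Lemma \ref{key} and (\ref{lp}) give the required bound for $N_u$.

The same two results show that $DW_n(t)$ and $g_{u_n}(t)$ converge in $L^p$ uniformly in $t$. For fixed $n$, Lemma \ref{dtn} and domination by $N_{u_n}$ show that $DW_n(t)$ and $\partial_tW_n(t)$ converge in $L^p$ as $t\to0$. So does $\nabla W_n(t)$, by (\ref{lp}). Thus $DW_n(t)\to DF_n$ and $g_{u_n}(t)\to\Lambda F_n$ in $L^p$, and $u$ attains the given data.

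\smallskip
{\em Uniqueness.} Let $u$ be $\kappa$-harmonic with $N_u\in L^p$, and put $W=u^\varphi$ and $U=(\nabla_\kappa u)^\varphi$. By (\ref{mv}),
\begin{equation}\label{decay}
\|U(t)\|_\infty=O(t^{-(d+2|\kappa|)/p}).
\end{equation}
Hence $U(t)$ is bounded in $L^2$ for $t\ge s>0$, and it tends to $0$ in $L^p$ as $t\to\infty$.

For $0<s<T$ the function $W(s+\cdot)-W(T+\cdot)$ is therefore harmonic and bounded in $L^2$. By Theorem \ref{thm-1} it equals $P_tF$, where $F=W(s)-W(T)\in\cD$. Lemma \ref{key} and (\ref{lp}) give
\begin{equation}\label{uniq}
\begin{split}
\|U(s+t)-U(T+t)\|_p+\|\nabla W(s)-\nabla W(T)\|_p&\lesssim\|DW(s)-DW(T)\|_p\\
&\asymp\|g_u(s)-g_u(T)\|_p .
\end{split}
\end{equation}

Let $T\to\infty$. Then $DW(T)\to0$ in $L^p$, so by (\ref{uniq}) the differences $\nabla W(s)-\nabla W(T)$ converge in $L^p$. By (\ref{poin}) and (\ref{decay}), the oscillation of $u$ on the ball of radius $cy$ about $(0,y)$ is $o(y)$, for a small fixed $c$. So (\ref{mv}) gives $\nabla W(T)\to0$ pointwise, and then in $L^p$ by (\ref{uniq}) and Fatou's lemma. Thus $g_u(T)\to0$ in $L^p$, and
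\[
\|U(s+t)\|_p\lesssim\min\big(\|DW(s)\|_p,\|g_u(s)\|_p\big).
\]
If either boundary datum vanishes, letting $s\to0$ gives $\nabla_\kappa u=0$. By (\ref{poin}), $u$ is constant. \qed

\end{document}
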